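\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{A comparison principle for $\psi$-mixing sequences and self-normalized Cram\'er type moderate deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a stationary sequence $(X_i)$ in an arbitrary measurable space, with marginal law $\mu$, whose first $\psi$-mixing coefficient $\psi(1)$ is below an absolute constant. We prove that, for every $n$ and every permutation invariant set $A$,
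\[
\bigg|\ln\frac{\PP((X_1,\dots,X_n)\in A)}{\mu^n(A)}\bigg|\le C\,\psi(1)\Big(1+\ln\frac1{\mu^n(A)}\Big).
\]
The constant $C$ is absolute and the order of the bound is optimal. No moment, no smoothness and no rate of mixing is assumed. Hence every Cram\'er type theorem for a symmetric statistic of i.i.d.\ observations carries over to such sequences, and to separated blocks of any $\psi$-mixing sequence. For self-normalized sums we obtain the expansion of Jing, Shao and Wang, in its whole range, with the single additional term $(1+x)^2\psi(1)$. We also prove the block self-normalized moderate deviation principle for every $\psi$-mixing sequence with finite variance and positive long-run variance.
\end{abstract}

\begin{keyword}
Cram\'er moderate deviations; self-normalized sums; symmetric statistics; $\psi$-mixing
\MSC primary 60F10; 60G10; secondary 60E15; 62E17
\end{keyword}

\end{frontmatter}

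\section{Introduction}

For centered real random variables $(X_i)_{i\ge1}$, put
\[
S_n=\sum_{i=1}^nX_i,\qquad V_n^2=\sum_{i=1}^nX_i^2,\qquad W_n=S_n/V_n,
\]
with $0/0=0$, and let $\Phi$ be the standard normal distribution function. When the $X_i$ are independent and identically distributed (i.i.d.), the tail of $W_n$ is well understood. Shao \cite{S97} obtained large deviations without any moment assumption. He also showed that, in the domain of attraction of the normal law, $\ln\PP(W_n\ge x)\sim-x^2/2$ when $x\to\infty$ and $x=o(\sqrt n)$. If $\EE|X_1|^{2+\rho}<\infty$ with $\rho\in(0,1]$, the theorem of Jing, Shao and Wang \cite{JSW03} gives
\begin{equation}\label{jsw}
\bigg|\ln\frac{\PP(W_n\ge x)}{1-\Phi(x)}\bigg|=O(1)\frac{(1+x)^{2+\rho}}{n^{\rho/2}},\qquad 0\le x=o(\sqrt n).
\end{equation}
Results of the same kind are known for Studentized $U$-statistics \cite{SZ16}, for Hotelling's statistic \cite{LS13,LSSX26} and for many other statistics; see the survey \cite{SW13}.

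The extension of this theory to dependent observations is listed as an open problem by Shao and Zhou \cite{SZ17}. Chen, Shao, Wu and Xu \cite{CSWX16} and Gao, Shao and Shi \cite{GSS22} studied self-normalized block sums when the $\beta$-mixing or functional dependence coefficients decay at a stretched exponential rate. Fan, Grama, Liu and Shao \cite{FGLS20} treated stationary sequences under $\mathbb L^\infty$ bounds on conditional moments. For bounded sequences with $\phi$-mixing rate $n^{-3/2}$, their relative error vanishes for $x=o(n^{1/14}/\sqrt{\ln n})$. Fan \cite{F20} considered interlaced blocks of length $m$ from a $\psi$-mixing sequence, not necessarily stationary, under the condition $n\psi(m)\to0$. Recently, Jirak \cite{J26} reached the error $(1+x^3)/\sqrt n$ for $x\le cn^{1/12}$ with a debiased variance estimator, assuming four moments and geometric functional dependence.

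Each of these theorems concerns a particular statistic and needs a quantitative decay of dependence. We ask instead when the i.i.d.\ theory can be transferred as a whole. Let $P_n$ be the law of $(X_1,\dots,X_n)$ for a stationary sequence with marginal law $\mu$. If $\psi(1)\le1/2$, separating the variables one at a time gives
\begin{equation}\label{trivial}
\bigg|\ln\frac{P_n(A)}{\mu^n(A)}\bigg|\le 2n\,\psi(1).
\end{equation}
For general sets $A$ the factor $n$ is unavoidable, since $P_n$ and $\mu^n$ become mutually singular. All the statistics of the i.i.d.\ theory named above, however, are symmetric in the observations. Our main result is that for symmetric sets the factor $n$ in (\ref{trivial}) can be replaced by a constant multiple of $1+\ln(1/\mu^n(A))$. The cost of dependence is then governed by the rarity of the event and does not grow with the sample size. For an event with a Gaussian tail probability it is $(1+x)^2\psi(1)$. In particular, a shuffled sample of any size is within $C\psi(1)$ of an i.i.d.\ sample in total variation. The closest earlier result known to us is that of Han and Niles-Weed \cite{HN24}, who compare shuffled \emph{independent} variables having different laws with an i.i.d.\ sample.

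The proof has two parts. First we show that the $\mathbb L^2$ distances between the laws of $(X_0,X_k)$ and $\mu^2$ are summable in $k$, although $\psi(k)$ may decrease arbitrarily slowly \cite{KO76}. For this we regard the information density between past and future, as a function of the point where the sample is cut, as a branching random walk, and we adapt an argument of Dekking and Host \cite{DH91} for its maximum. This controls the second order term in the Hoeffding decomposition of the symmetrized density. The terms of higher order contract when two halves of the sample are merged. The passage to rare events uses the hypercontractivity of global functions, an idea due to Keevash, Lifshitz, Long and Minzer \cite{KLLM24}.

Section \ref{sec2} contains the results and comments on them, Section \ref{sec3} the applications, and Section \ref{sec4} the proofs. The letter $C$ denotes a positive absolute constant and $C_X$ a constant that may also depend on $\rho$ and on the law of the sequence. Both may change from line to line. We write $u^+$ and $u^-$ for the positive and negative parts of $u$.

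\section{Main results}\label{sec2}

Let $(X_i)_{i\in\mathbb Z}$ be a strictly stationary sequence with values in a measurable space $E$. As above, $\mu$ is the law of $X_0$ and $P_n$ is the law of $(X_1,\dots,X_n)$. Set
\[
\psi(n)=\sup\bigg|\frac{\PP(A\cap B)}{\PP(A)\PP(B)}-1\bigg|,
\]
where $A\in\sigma(X_i,i\le0)$ and $B\in\sigma(X_i,i\ge n)$ range over events of positive probability. The sequence is $\psi$-mixing if $\psi(n)\to0$. A measurable subset of $E^n$ is \emph{symmetric} if it is invariant under all permutations of the coordinates. In what follows, $\alpha>0$ is a sufficiently small absolute constant.

\begin{theorem}\label{thA}
Assume that $\psi(1)\le\alpha$. Then, for all $n\ge1$ and all symmetric sets $A\subset E^n$ with $\mu^n(A)>0$,
\begin{equation}\label{main}
\bigg|\ln\frac{P_n(A)}{\mu^n(A)}\bigg|\le C\,\psi(1)\Big(1+\ln\frac1{\mu^n(A)}\Big).
\end{equation}
Moreover, $P_n$ and $\mu^n$ have the same null sets, and for all symmetric $A$,
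\begin{equation}\label{tv}
|P_n(A)-\mu^n(A)|\le C\,\psi(1).
\end{equation}
\end{theorem}

\begin{remark}\label{re1}
Three examples show the limits of Theorem \ref{thA}.
\begin{enumerate}
\item The order of (\ref{main}) is optimal. Take the stationary Markov chain on $\{-1,1\}$ that keeps its sign with probability $(1+\eps)/2$, so that $\psi(1)=\eps$. For $A=\{(1,\dots,1)\}$, the left side of (\ref{main}) is $(n-1)\ln(1+\eps)$, while $\mu^n(A)=2^{-n}$. Also, $W_n$ is asymptotically normal with variance $(1+\eps)/(1-\eps)$. Hence, for $A=\{W_n\ge x\}$ with $x\ge1$ fixed, the left side has a limit which is at least $\eps x^2/2$.
\item Symmetry cannot be dropped. For the same chain, the number of sign changes separates $P_n$ from $\mu^n$ as $n\to\infty$.
\item The coefficient $\psi$ cannot be replaced by the $\phi$-mixing coefficient. Consider the chain that stays in place with probability $\eps$ and is otherwise redrawn from a continuous law $\mu$. Then $\phi(k)\le\eps^k$. Ties occur with probability tending to one, and they have probability zero under $\mu^n$.
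\end{enumerate}
\end{remark}

The next theorem is the reason why no rate of mixing is needed. When $\psi(k)<\infty$, let $1+K_k$ be the density of $(X_0,X_k)$ with respect to $\mu^2$, and put $\chi(k)=\|K_k\|_{\mathbb L^2(\mu^2)}$.

\begin{theorem}\label{thB}
If $\psi(q)\le\alpha$ for some $q\ge1$, then
\[
\sum_{k\ge q}\chi(k)\le C\,q\,\psi(q).
\]
\end{theorem}

For the rest of this section the $X_i$ are real. If they are centered and square integrable, then $|\EE[X_0X_k]|\le\chi(k)\EE X_0^2$. So, under the hypothesis of Theorem \ref{thB}, the series
\[
\sigma^2=\sum_{k\in\mathbb Z}\EE[X_0X_k]
\]
converges absolutely, and $\EE S_n^2/n\to\sigma^2$.

We now cut the sample into blocks of length $m\ge1$ separated by gaps of length $q\ge0$, where $m+q\le n$. Put $k=\lfloor n/(m+q)\rfloor$ and
\[
S_j^\circ=\sum_{i=1}^mX_{(m+q)(j-1)+i},\qquad
W_n^{m,q}=\frac{\sum_{j=1}^kS_j^\circ}{\big(\sum_{j=1}^k(S_j^\circ)^2\big)^{1/2}}.
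\]
Thus $W_n^{1,0}=W_n$. The statistic $W_n^\circ:=W_n^{m,0}$ is the block self-normalized sum of \cite{FGLS20}, and $W_n^{m,m}$ is the interlaced sum of \cite{CSWX16,F20}. Let $W_k^*$ be the self-normalized sum of $k$ independent copies of $S_m$.

\begin{theorem}\label{thC}
Assume that $\psi(q+1)\le\alpha$.
\begin{description}
\item[\textbf{[i]}] Without any moment assumption, for every $x$ such that $\PP(W_k^*\ge x)>0$,
\[
\bigg|\ln\frac{\PP(W_n^{m,q}\ge x)}{\PP(W_k^*\ge x)}\bigg|\le C\,\psi(q+1)\big(1+|\ln\PP(W_k^*\ge x)|\big).
\]
\item[\textbf{[ii]}] Let $\EE X_0=0$, $\EE S_m^2>0$ and $\EE|X_0|^{2+\rho}<\infty$ for some $\rho\in(0,1]$. Put
\[
\gamma_n=\frac{\EE|S_m|^{2+\rho}}{k^{\rho/2}(\EE S_m^2)^{1+\rho/2}}.
\]
Then, for all $x\ge0$ such that $(1+x)^\rho\gamma_n\le\alpha$,
\begin{equation}\label{cramer}
\bigg|\ln\frac{\PP(W_n^{m,q}\ge x)}{1-\Phi(x)}\bigg|\le C\Big((1+x)^{2+\rho}\gamma_n+(1+x)^2\psi(q+1)\Big).
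\end{equation}
If $\sigma^2>0$, then $\gamma_n\le C_Xk^{-\rho/2}$.
\end{description}
The same statements hold for the lower tails.
\end{theorem}

In particular, under the conditions of [ii] with $\sigma^2>0$,
\begin{equation}\label{ratio}
\frac{\PP(W_n^{m,q}\ge x)}{1-\Phi(x)}=1+o(1)
\end{equation}
uniformly for $x\ge0$ with $1+x=o\big(\min\{k^{\rho/(4+2\rho)},\psi(q+1)^{-1/2}\}\big)$.

\begin{remark}
We compare Theorem \ref{thC} with earlier results.
\begin{enumerate}
\item For independent variables, $m=1$ and $q=0$, inequality (\ref{cramer}) is (\ref{jsw}). Its last term cannot be improved, by Remark \ref{re1}.
\item The bound of \cite{F20} contains the terms $x^2k\psi(m)$ and $(1+x)n\psi(m)$. In (\ref{cramer}) the mixing coefficient is not multiplied by any function of the sample size. Thus $\psi$ may decrease, and $q$ may increase, as slowly as one likes. With $q=o(m)$, only a vanishing fraction of the data is discarded.
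\item The $\psi$-mixing condition is a strong one. Theorem \ref{thC} does not contain the results of \cite{CSWX16,FGLS20,GSS22,J26}, which use other measures of dependence.
\end{enumerate}
\end{remark}

\begin{corollary}\label{coBE}
Under the conditions of Theorem \ref{thC} [ii],
\[
\sup_x\big|\PP(W_n^{m,q}\le x)-\Phi(x)\big|\le C\big(\gamma_n+\psi(q+1)\big).
\]
\end{corollary}

When there are no gaps and $\psi(1)$ is large, Theorem \ref{thC} does not apply. In this case we obtain logarithmic asymptotics, in the full range and under a second moment only.

\begin{theorem}\label{thD}
Assume that $(X_i)$ is $\psi$-mixing, $\EE X_0=0$, $\EE X_0^2<\infty$ and $\sigma^2>0$. If $m\to\infty$ and $m/n\to0$, then
\[
\ln\frac{\PP(W_n^\circ\ge x)}{1-\Phi(x)}=o(1+x^2)
\]
uniformly for $0\le x=o(\sqrt{n/m})$. The same holds for the lower tail.
\end{theorem}

\begin{corollary}\label{coMDP}
Under the conditions of Theorem \ref{thD}, let $a_n\to0$ and $a_n\sqrt{n/m}\to\infty$. Then $a_nW_n^\circ$ satisfies the large deviation principle with speed $a_n^{-2}$ and rate function $x^2/2$.
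\end{corollary}

\section{Applications}\label{sec3}

\subsection{Polynomial mixing rates}

\begin{proposition}\label{pr1}
Assume that $\EE X_0=0$, $\EE|X_0|^{2+\rho}<\infty$ with $\rho\in(0,1]$, $\sigma^2>0$, and $\psi(n)=O(n^{-\beta})$ for some $\beta>0$. Take $m=q=\lfloor n^{\rho/(\rho+\beta(2+\rho))}\rfloor$. Then (\ref{ratio}) holds uniformly for
\[
0\le x=o\big(n^{\beta\rho/(2\rho+2\beta(2+\rho))}\big).
\]
\end{proposition}

\noindent\emph{Proof.} With this choice, both $k^{\rho/(4+2\rho)}$ and $q^{\beta/2}$ have the order of the displayed power of $n$. \hfill\qed

\medskip
Every $\beta>0$ is allowed, whereas the condition $n\psi(m)\to0$ of \cite{F20} calls for $\beta>1$. For $\rho=1$ and $\beta=3/2$ the range is $o(n^{3/22})$.

\subsection{Other symmetric statistics}

Let the $X_i$ take values in any measurable space, and form $k$ blocks of length $m$ with gaps $q$. Let $T$ be a real measurable function of these blocks that does not depend on their order. Let $T^*$ be the same function of $k$ independent copies of the first block.

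\begin{proposition}\label{pr2}
Assume that $\psi(q+1)\le\alpha$. If $|\ln(\PP(T^*\ge x)/\overline F(x))|\le\delta(x)$ for some $\overline F(x)\in(0,1]$, then
\[
\bigg|\ln\frac{\PP(T\ge x)}{\overline F(x)}\bigg|\le2\delta(x)+C\psi(q+1)\big(1+|\ln\overline F(x)|\big).
\]
\end{proposition}

\noindent\emph{Proof.} Apply (\ref{main}) to the sequence of blocks. Then use $|\ln\PP(T^*\ge x)|\le|\ln\overline F(x)|+\delta(x)$ and take $\alpha\le1/C$. \hfill\qed

\medskip
This transfers the theorems of \cite{SZ16} on Studentized $U$-statistics and those of \cite{LS13,LSSX26} on Hotelling's statistic. The constant does not depend on the state space. Hence the proposition applies equally to the largest of any number of $t$-statistics, to suprema of empirical processes, and to eigenvalues of sample covariance matrices in any dimension.

\subsection{Expanding maps}

Consider an interval map with finitely or countably many full branches and an invariant probability $\nu$. Let $(a_i)$ be its digit sequence, and write $[u]$ for the cylinder of a word $u$. We assume only bounded distortion, in the form
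\begin{equation}\label{bd}
\Lambda^{-1}\nu[u]\,\nu[v]\le\nu[uv]\le\Lambda\,\nu[u]\,\nu[v]\qquad\text{for all words }u,v.
\end{equation}

\begin{proposition}
Under (\ref{bd}), the sequence $X_i=f(a_i)-\EE f(a_1)$ is $\psi$-mixing for every square integrable $f$. If $\sigma^2>0$, then Theorem \ref{thD} and Corollary \ref{coMDP} apply to it. If moreover $\EE|f(a_1)|^{2+\rho}<\infty$, then (\ref{cramer}) holds for all large $q$.
\end{proposition}

\noindent\emph{Proof.} For a tail event $B$, (\ref{bd}) gives $\PP(B\,|\,a_1,\dots,a_n)\ge\Lambda^{-1}\PP(B)$. Letting $n\to\infty$ shows that $B$ is trivial, so the digits are mixing in the ergodic sense. By a theorem of Bradley \cite{B83}, a mixing stationary sequence is $\psi$-mixing as soon as the ratios $\PP(A\cap B)/(\PP(A)\PP(B))$ between past and future are bounded away from $0$ and $\infty$. This is ensured by (\ref{bd}). \hfill\qed

\subsection{Confidence intervals}

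Suppose that we observe $\theta+X_i$, $1\le i\le n$, with $\theta$ unknown. Let $\overline Y$ and $\widehat s^{\,2}$ be the sample mean and the unbiased sample variance of the block sums $Y_j=m\theta+S_j^\circ$, $1\le j\le k$.

\begin{proposition}
Assume the conditions of Theorem \ref{thC} [ii] and $\sigma^2>0$. Let $\kappa_n\in(0,1)$ satisfy
\[
1+|\ln\kappa_n|=o\big(\min\{k^{\rho/(2+\rho)},\,1/\psi(q+1)\}\big),
\]
and put $z=\Phi^{-1}(1-\kappa_n/2)$. Then the interval with endpoints $(\overline Y\pm z\widehat s/\sqrt k)/m$ misses $\theta$ with probability $\kappa_n(1+o(1))$.
\end{proposition}

\noindent\emph{Proof.} The interval misses $\theta$ exactly when $|W_n^{m,q}|>z'$, where $z'=z\sqrt{k/(k-1+z^2)}$. Since $z^2=O(1+|\ln\kappa_n|)$, relation (\ref{ratio}) applies to both tails near $z'$. Finally $(1+z)^4/k\to0$, so that $1-\Phi(z')\sim1-\Phi(z)$. \hfill\qed

\section{Proofs of Theorems}\label{sec4}

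\subsection{Preliminary lemmas}

Until the end of Section \ref{secA} we assume, unless otherwise stated, that $\eps:=\psi(1)\in(0,\alpha]$. The case $\eps=0$ is trivial.

The inequalities defining $\psi(1)$ extend from rectangles to the product $\sigma$-field. Hence $P_n$ has a density $L_n$ with respect to $\mu^n$, with $L_0=L_1=1$ and
\begin{equation}\label{qm}
1-\eps\le\frac{L_{m+n}(x,y)}{L_m(x)L_n(y)}\le1+\eps,\qquad x\in E^m,\ y\in E^n.
\end{equation}
Such relations are understood almost everywhere. In particular $L_n$ is bounded away from $0$ and $\infty$, and $P_n$ is equivalent to $\mu^n$.

\medskip
\noindent\textbf{Information densities.}
All intervals below are intervals of integers. Write $L(a,b)=L_{b-a}(X_{a+1},\dots,X_b)$. For $a\le s\le t\le b$, put
\[
D(a,s,t,b)=\ln\frac{L(a,b)L(s,t)}{L(a,t)L(s,b)}.
\]
For a window $J=(a,b]$ and a cut point $t\in[a,b]$, put
\[
d_J(t)=D(a,t,t,b)=\ln\frac{L(a,b)}{L(a,t)L(t,b)}.
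\]
By (\ref{qm}), $|d_J(t)|\le2\eps$. Since $D(a,s,t,b)=d_{(a,b]}(s)-d_{(a,t]}(s)$, we also have $|D|\le4\eps$.

The conditional density of $X_{b+1}$ given $X_{a+1},\dots,X_b$ is $L(a,b+1)/L(a,b)$. It follows that $e^{-D(a,s,t,b)}$ is a martingale of mean one as $b$ increases from $t$. In the same way it is a martingale as $a$ decreases from $s$. Since $y^2/3\le e^{-y}-1+y\le y^2$ for $|y|\le1$,
\begin{equation}\label{mean}
\tfrac13\EE Y^2\le\EE Y\le\EE Y^2\qquad\text{whenever }|Y|\le1\text{ and }\EE e^{-Y}=1.
\end{equation}
This applies to $Y=D(a,s,t,b)$.

Set $D_{ij}=D(i-1,i,j-1,j)$ for $i<j$. Its mean $\iota(j-i)\ge0$ is the mutual information of $X_i$ and $X_j$ given the variables between them. By telescoping,
\begin{equation}\label{pairs}
D(a,s,t,b)=\sum_{a<i\le s}\ \sum_{t<j\le b}D_{ij}.
\end{equation}
Define
\[
N_j=4^j,\qquad v_j^2=\sum_{N_j\le k<N_{j+1}}k\,\iota(k),\qquad j\ge0.
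\]
Exactly $k$ pairs at distance $k$ straddle a given cut. So (\ref{mean}) and (\ref{pairs}) give
\begin{equation}\label{l2}
\sum_{j\ge0}v_j^2=\lim_{N\to\infty}\EE d_{(-N,N]}(0)\le4\eps^2.
\end{equation}

The first lemma says that enlarging the window changes $d_J(t)$ by an amount that depends little on $t$.

\begin{lemma}\label{leosc}
Let $J=(a,b]\subset J'=(a',b']$ with $b-a=4N$. Put $I=[a+N,b-N]$ and $\xi(t)=d_{J'}(t)-d_J(t)$. Then (\ref{mean}) holds for $Y=\xi(t)$, $t\in I$, and
\[
\EE\max_{t,t'\in I}\big(\xi(t)-\xi(t')\big)^2\le CN\sum_{N\le k<b'-a'}\iota(k).
\]
\end{lemma}

\noindent\emph{Proof.} The variable $e^{-d_J(t)}$ is the density, on $\sigma(X_i,i\in J)$ and with respect to $\PP$, of the law under which the two sides of $t$ are made independent. Therefore $\EE[e^{-d_{J'}(t)}\,|\,X_i,i\in J]=e^{-d_J(t)}$, and $\EE e^{-\xi(t)}=1$.

By (\ref{pairs}), $\xi(t)$ is the sum of $D_{ij}$ over the pairs $i\le t<j$ that lie in $J'$ but not both in $J$. Write $I=[t_0,t_1]$. Counting the pairs lost and gained when the cut moves from $t_0$ to $t$, we get
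\[
\xi(t)-\xi(t_0)=-D(a',a,t_0,t)+D(t_0,t_1,b,b')-D(t,t_1,b,b').
\]
Apply Doob's inequality to the two martingales $e^{-D}-1$ indexed by $t$, and then (\ref{mean}). This gives
\[
\EE\max_{t\in I}(\xi(t)-\xi(t_0))^2\le C\,\EE D(a',a,t_0,t_1)+C\,\EE D(t_0,t_1,b,b').
\]
By (\ref{pairs}), each of the last two means is at most $2N\sum_{N\le k<b'-a'}\iota(k)$. \hfill\qed

\medskip
\noindent\textbf{Symmetrization.}
For functions on $E^n$, norms refer to $\mu^n$. If $f$ and $g$ are symmetric functions on $E^{m_1}$ and $E^{m_2}$, let $f*g$ be the average of $f\otimes g$ over all permutations of its $m_1+m_2$ arguments. This product is commutative and associative, and
\begin{equation}\label{young}
\|f*g\|_p\le\|f\|_p\|g\|_p,\qquad p\ge1.
\end{equation}
For symmetric $f$ on $E^m$ and $n\ge m$, let $U_nf=f*1$, where $1$ is the constant function on $E^{n-m}$. This is the $U$-statistic with kernel $f$. Write the Hoeffding decomposition of $f$ as $\sum_{S\subset\{1,\dots,m\}}f_{|S|}(x_S)$, where $f_k$ has mean zero in each variable. We call the sum over $|S|=k$ the component of degree $k$. Then
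\begin{equation}\label{hoeff}
U_nf=\sum_{S\subset\{1,\dots,n\},\,|S|\le m}\lambda_{|S|}f_{|S|}(x_S),\qquad
\lambda_k=\binom mk\Big/\binom nk\le\Big(\frac mn\Big)^k.
\end{equation}
In particular, $U_n$ multiplies the $\mathbb L^2$ norm of the component of degree $k$ by $\lambda_k^{1/2}$.

The next lemma is a version for $U$-statistics of the hypercontractive inequalities for global functions in \cite{KLLM24,KLM23}. Inequality (\ref{tensor}) below is of the type proved there; we include a proof.

\begin{lemma}\label{lehyp}
Let $f$ be a bounded symmetric function on $E^m$ such that
\[
\|f(x,\cdot)\|_2\le2^k\tau\qquad\text{for all }0\le k\le m\text{ and almost all }x\in E^k.
\]
If $p\ge2$ and $n\ge32pm$, then $\|U_nf\|_p\le2\tau$.
\end{lemma}

\noindent\emph{Proof.} In a real Hilbert space $H$, Taylor's formula gives
\[
|a+y|^p\le|a|^p+p|a|^{p-2}\langle a,y\rangle+\tfrac12p^2|y|^2(|a|+|y|)^{p-2}.
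\]
The last term is at most $\frac32p^2|a|^{p-2}|y|^2$ if $|y|\le|a|/p$, and at most $(2p)^p|y|^p$ otherwise. Hence, for a centered random vector $Y$,
\begin{equation}\label{one}
\EE|a+Y|^p\le\big(|a|^2+3p\,\EE|Y|^2\big)^{p/2}+(2p)^p\EE|Y|^p.
\end{equation}
Let $\EE_S$ denote integration in the variables $x_S$. We claim that every bounded $F:E^n\to H$, with Hoeffding terms $F_S$, satisfies
\begin{equation}\label{tensor}
\|F\|_p^p\le\sum_S(2p)^{p|S|}\,\EE_S\Big(\sum_{T\subset S^c}(3p)^{|T|}\,\EE_T|F_{S\cup T}|^2\Big)^{p/2}.
\end{equation}
Indeed, (\ref{one}) in the last variable gives $\|F\|_p^p\le\|\widetilde F\|_p^p+(2p)^p\|F-\EE_{\{n\}}F\|_p^p$. Here
\[
\widetilde F=\big(\EE_{\{n\}}F,\ \sqrt{3p}\,(F-\EE_{\{n\}}F)\big)
\]
is a function of $n-1$ variables with values in $H\oplus\mathbb L^2(\mu;H)$. Induction on $n$, applied to $\widetilde F$, yields the terms of (\ref{tensor}) with $n\notin S$. Applied to $F-\EE_{\{n\}}F$ with $x_n$ fixed, it yields those with $n\in S$.

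Take $F=U_nf$ and $s=m/n$. For $|S|=k$, let $Q_k(x_S)$ be the inner sum in (\ref{tensor}). Since $\binom{n-k}l\lambda_{k+l}=\lambda_k\binom{m-k}l$, (\ref{hoeff}) gives
\begin{equation}\label{Qk}
Q_k(x)\le\lambda_ks^k\sum_{l=0}^{m-k}(3ps)^l\binom{m-k}l\|f_{k+l}(x,\cdot)\|_2^2.
\end{equation}
Without the factors $(3ps)^l\le1$, the last sum is the squared norm of $\prod_{i\le k}(\mathrm{Id}-\EE_{\{i\}})f$ with its first $k$ variables fixed at $x$. Expanding the product and using the hypothesis, we see that this norm is at most $3^k\tau$. Thus $Q_k\le(3s)^{2k}\tau^2$.

Next integrate (\ref{Qk}), and use $\binom nk\lambda_k\binom{m-k}l\le2^{k+l}\binom m{k+l}$ and $6ps\le1$. This gives $\binom nk\int Q_k\,d\mu^k\le(2s)^k\|f\|_2^2\le(2s)^k\tau^2$. Inserting both bounds in (\ref{tensor}), we obtain
\[
\|U_nf\|_p^p\le\tau^p\sum_{k\ge0}\big(8p^2s\,(6ps)^{p-2}\big)^k\le2\tau^p,
\]
because $ps\le1/32$ and $(p/4)(3/16)^{p-2}\le1/2$. \hfill\qed

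\subsection{Proof of Theorem \ref{thB}}

We treat $q=1$ first. The main point is to improve (\ref{l2}) to
\begin{equation}\label{l1}
\sum_{j\ge0}v_j\le C\eps.
\end{equation}
Put $\Sigma_l=\sum_{j=0}^lv_j$. Note that $v_j\le2\eps$ by (\ref{l2}).

\medskip
\noindent\emph{Step 1. Fluctuations of the maximum over cut points.}
Fix a sign $\omega\in\{-1,1\}$. Let $J_j=(-2N_j,2N_j]$ and
\[
M_j=\max_{|t|\le N_j}\omega\,d_{J_j}(t),\qquad\theta_j=\EE M_j.
\]
Then $|M_j|\le2\eps$. Put
\[
u_j=\|(M_j-\theta_j)^+\|_2,\qquad w_j=\|(M_j-\theta_j)^-\|_2,\qquad r_j=\EE(M_j-\theta_j)^{\pm},
\]
the last mean being the same for both signs. We show that
\begin{equation}\label{fluct}
\sum_{j=0}^l(u_j+w_j)\le C(\eps+\Sigma_l).
\end{equation}

Let $Y_1$ and $Y_2$ be the translates of $M_j-\theta_j$ that belong to the windows $(-4N_j,0]$ and $(0,4N_j]$, and let $Z=\max\{Y_1,Y_2\}$. All cut points used in $Y_1$ and $Y_2$ are also used in $M_{j+1}$. Apply Lemma \ref{leosc} with $J$ either of these windows and $J'=J_{j+1}$. The pairs that occur in $\xi(t)$, $t\in I$, have distances in $[N_j,N_{j+2})$, so $\EE\xi(t)\le v_j^2+v_{j+1}^2$. Hence $\|\max_{t\in I}|\xi(t)|\|_2\le C(v_j+v_{j+1})$, and
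\begin{equation}\label{branch}
M_{j+1}\ge\theta_j+Z-R_j,\qquad R_j\ge0,\qquad\|R_j\|_2\le C(v_j+v_{j+1}).
\end{equation}

The joint law of $(Y_1,Y_2)$ lies between $1-\eps$ and $1+\eps$ times the product of its marginals. By Jensen's inequality for the product law,
\[
\EE Z=\tfrac12\EE|Y_1-Y_2|\ge(1-\eps)r_j.
\]
Set $\Delta_j=\theta_{j+1}-\theta_j+\|R_j\|_2$. Taking means in (\ref{branch}) gives $0\le r_j\le2\Delta_j$. Moreover,
\[
(Z^-)^2\le Y_1^-Y_2^-,\qquad(Z^+)^2\ge(Y_1^+)^2+(Y_2^+)^2-Y_1^+Y_2^+.
\]
Therefore $\|Z^-\|_2\le2r_j$ and $\|Z^+\|_2\ge\sqrt2\,u_j-2r_j$. By (\ref{branch}), $M_{j+1}-\theta_{j+1}\ge Z-\Delta_j-R_j$. Consequently,
\[
w_{j+1}\le5\Delta_j+\|R_j\|_2,\qquad\sqrt2\,u_j\le u_{j+1}+5\Delta_j+\|R_j\|_2.
\]
Sum these inequalities over $j\le l$. The differences $\theta_{j+1}-\theta_j$ telescope, and $w_0,u_{l+1}\le4\eps$. Since $\sqrt2>1$, we obtain (\ref{fluct}).

\medskip
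\noindent\emph{Step 2. Proof of (\ref{l1}).}
Fix an integer $h\ge2$; the constants $C$ do not depend on it. Put
\[
\xi_j=d_{J_{j+h}}(0)-d_{J_j}(0).
\]
Evaluate $\omega d_{J_{j+h}}$ at a cut point where $M_j$ is attained, and apply Lemma \ref{leosc} with $J=J_j$ and $J'=J_{j+h}$. This gives
\begin{equation}\label{far}
M_{j+h}\ge M_j+\omega\xi_j-R_j',\qquad R_j'\ge0,\qquad\|R_j'\|_2\le C\sum_{i=0}^h2^{-i}v_{j+i}.
\end{equation}
We have $\EE\xi_j\ge0$. Taking means in (\ref{far}) therefore shows that
\[
\Delta_j':=\theta_{j+h}-\theta_j+\EE\xi_j+\|R_j'\|_2\ge(\theta_{j+h}-\theta_j)^+.
\]
Using (\ref{far}) again, we get
\[
\|(\omega\xi_j)^+\|_2\le u_{j+h}+w_j+\|R_j'\|_2+\Delta_j'.
\]
The sums over $j\le l$ of $\theta_{j+h}-\theta_j$ and of $\EE\xi_j$ telescope, and each is at most $4h\eps$. Also $\Sigma_{l+h}\le\Sigma_l+2h\eps$. Adding the bounds for the two signs $\omega$ and using (\ref{fluct}), we find
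\begin{equation}\label{up}
\sum_{j=0}^l\|\xi_j\|_2\le C_0(h\eps+\Sigma_l),
\end{equation}
with an absolute constant $C_0$.

On the other hand, if $N_{j+1}\le k<N_{j+h}$, all $k$ pairs at distance $k$ that straddle $0$ lie in $J_{j+h}$, and none lies in $J_j$. By (\ref{mean}) and (\ref{pairs}),
\[
\|\xi_j\|_2^2\ge\EE\xi_j\ge\sum_{i=1}^{h-1}v_{j+i}^2\ge\frac1{h-1}\Big(\sum_{i=1}^{h-1}v_{j+i}\Big)^2.
\]
Hence $\sum_{j\le l}\|\xi_j\|_2\ge\sqrt{h-1}\,(\Sigma_l-2h\eps)$. Choose $h$ with $\sqrt{h-1}\ge2C_0$ and compare with (\ref{up}). Then $\Sigma_l\le C\eps$ for every $l$, which is (\ref{l1}).

\medskip
\noindent\emph{Step 3. Removing the conditioning.}
Let $N=N_j$. Consider the two outer blocks $(X_i)_{-8N<i\le0}$ and $(X_i)_{N<i\le9N}$. Let $1+B_j$ be the density of their joint law with respect to the product of their laws, and let $\beta_j$ be the $\mathbb L^2$ norm of $B_j$ under this product. Clearly $\beta_0\le\eps$.

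Let $j\ge1$ and $N'=N/4$. Let $\widetilde\PP$ be the law under which the two outer blocks and the middle block $(X_i)_{0<i\le N}$ are independent, with unchanged marginals. Then $\widetilde\PP\le2\PP$, and
\[
\frac{d\PP}{d\widetilde\PP}=(1+F_1)(1+F_2)\exp\big\{D(-8N,0,N',9N)+D(0,3N',N,9N)\big\},
\]
where $1+F_1=\exp d_{(-8N,N']}(0)$ and $1+F_2=\exp d_{(3N',9N]}(N)$. By (\ref{mean}) and (\ref{pairs}), replacing the exponential factor by $1$ causes an error in $\mathbb L^2(\widetilde\PP)$ of at most $C(v_{j-1}+\dots+v_{j+2})$.

The density $1+B_j$ is obtained by integrating out the middle block. For fixed outer blocks, $F_1$ and $F_2$ are centered and bounded by $\eps$. They depend on the first and on the last quarter of the middle block, respectively. After a shift, these quarters lie in the two blocks that define $\beta_{j-1}$. So the integral of $F_1F_2$ is at most $\eps^2\beta_{j-1}$ in absolute value. Thus
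\[
\beta_j\le\eps^2\beta_{j-1}+C(v_{j-1}+\dots+v_{j+2}),
\]
and (\ref{l1}) gives $\sum_j\beta_j\le C\eps$.

\medskip
\noindent\emph{Step 4. From blocks to pairs.}
Fix $l$ and put $\kappa=\sum_{k<8N_l}\chi(k)$, which is finite. For centered functions $f_i$, with $i$ ranging over an interval of length at most $8N_l$,
\begin{equation}\label{bessel}
\EE\Big(\sum_if_i(X_i)\Big)^2\le(1+2\kappa)\sum_i\|f_i\|_2^2.
\end{equation}
Let $j\le l$ and $N=N_j$. Summing over $-8N<i\le0$ and $N<i'\le9N$, define
\[
F=\sum_{i,i'}K_{i'-i}(X_i,X_{i'}),\qquad\Gamma=\sum_{i,i'}\chi(i'-i)^2.
\]
Each $K_k$ is centered in both variables, and $\EE F=\Gamma$. Under the product of the laws of the two blocks, $F$ is centered. Applying (\ref{bessel}) to each block in turn shows that its norm under this product is at most $(1+2\kappa)\Gamma^{1/2}$. By the Cauchy--Schwarz inequality, $\Gamma^{1/2}\le(1+2\kappa)\beta_j$.

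Every distance $k\in[2N,8N)$ occurs at least $N$ times in $\Gamma$. Hence
\[
\sum_{2N_j\le k<8N_j}\chi(k)\le\sqrt6\,(1+2\kappa)\beta_j.
\]
Summing over $j\le l$ and adding $\chi(1)\le\eps$, we get $\kappa\le C\eps(1+2\kappa)$. For small $\alpha$ this implies $\kappa\le C\eps$. Letting $l\to\infty$ proves the theorem for $q=1$.

For general $q$, apply this case to the vectors $Y_l=(X_{2ql},\dots,X_{2ql+q})$, whose first coefficient is at most $\psi(q)$. If $l\ge1$ and $2ql-q\le k<2ql+q$, then $k$ is the distance between an index of $Y_0$ and an index of $Y_l$. By Jensen's inequality, $\chi(k)$ is at most the corresponding coefficient of $(Y_0,Y_l)$. Summing over $k\ge q$ completes the proof. \hfill\qed

\subsection{Proof of Theorem \ref{thA}}\label{secA}

Let $\overline L_n$ be the average of $L_n$ over all permutations of its arguments. Then $P_n(A)=\int_A\overline L_n\,d\mu^n$ for symmetric $A$. Put
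\[
G_n=\overline L_n-1,\qquad H_n=(\ln\overline L_n)^-.
\]
For $m\ge2$ we always write $m_1=\lfloor m/2\rfloor$ and $m_2=\lceil m/2\rceil$, so that $m/3\le m_i\le2m/3$. Symmetrizing (\ref{qm}) gives
\begin{equation}\label{rec}
G_m=U_mG_{m_1}+U_mG_{m_2}+G_{m_1}*G_{m_2}+e_m,\qquad|e_m|\le\eps\,\overline L_{m_1}*\overline L_{m_2}.
\end{equation}
Cutting on both sides of one coordinate, we also see from (\ref{qm}) that
\begin{equation}\label{lip}
\text{changing one coordinate changes $\ln\overline L_m$ by at most $5\eps$.}
\end{equation}

\medskip
\noindent\emph{Step 1. The $\mathbb L^2$ bound.}
We show that
\begin{equation}\label{G2}
\|G_m\|_2\le C_1\eps\qquad\text{for all }m.
\end{equation}
All one-dimensional marginals of $P_m$ equal $\mu$, so $G_m$ has no component of degree $0$ or $1$. Its kernel of degree $2$ is the symmetrization of $\binom m2^{-1}\sum_{k<m}(m-k)K_k$. By Theorem \ref{thB}, the component of degree $2$ has norm at most $\sqrt2\sum_k\chi(k)\le C\eps$.

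We now argue by induction, starting from $G_1=0$. Project (\ref{rec}) on the degrees at least $3$. On these degrees $U_m$ multiplies the norm of a function of $m_i$ variables by at most $(m_i/m)^{3/2}$, and
\[
(m_1/m)^{3/2}+(m_2/m)^{3/2}\le\sqrt{2/3}<0.9.
\]
If $C_1\eps\le1$, then (\ref{young}) yields
\[
\|G_m\|_2\le C\eps+0.9\,C_1\eps+C_1^2\eps^2+2\eps.
\]
This is at most $C_1\eps$ when $C_1=10(C+3)$ and $\alpha\le C_1^{-2}$. So (\ref{G2}) holds. It implies (\ref{tv}) and $\|\overline L_m\|_2\le2$.

\medskip
\noindent\emph{Step 2. Higher moments.}
By (\ref{lip}) and (\ref{G2}), for $x\in E^k$,
\[
\|G_m(x,\cdot)\|_2\le\|G_m\|_2+(e^{5\eps k}-1)\|\overline L_m\|_2\le C2^k\eps.
\]
Hence Lemma \ref{lehyp} gives, for $p\ge2$,
\begin{equation}\label{base}
\|U_nG_m\|_p\le C_2\eps\qquad\text{if }m/n\le1/(32p).
\end{equation}
Put $B=96(C_2+4)$ and $p_0=1/(36B\eps)$. We may assume that $p_0\ge2$. Fix $p\in[2,p_0]$ and let
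\[
\varphi(s)=B\eps p\,s(1+s)-4\eps.
\]
We prove by induction on $m$ that
\begin{equation}\label{ind}
\|U_nG_m\|_p\le\varphi(m/n)\qquad\text{whenever }1/(96p)\le m/n\le1.
\end{equation}

In this range $\varphi(m/n)\ge C_2\eps$. So (\ref{ind}) holds if $m=1$, and by (\ref{base}) also if $m/n\le1/(32p)$. Suppose that $m\ge2$ and $s=m/n>1/(32p)$. Put $s_i=m_i/n$, $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$. Then
\[
1/(96p)\le s_i\le m_i/n_i\le\min\{1,2s\}.
\]
By the induction hypothesis, $\|U_nG_{m_i}\|_p\le\varphi(s_i)$ and $\|U_{n_i}G_{m_i}\|_p\le4B\eps ps\le1$.

Apply $U_n$ to (\ref{rec}). Since $U_n(f*g)=(U_{n_1}f)*(U_{n_2}g)$, inequality (\ref{young}) gives
\[
\|U_nG_m\|_p\le\varphi(s_1)+\varphi(s_2)+(4B\eps ps)^2+4\eps.
\]
Since $s_1s_2\ge2s^2/9$ and $36B\eps p\le1$,
\[
\varphi(s)-\varphi(s_1)-\varphi(s_2)=2B\eps p\,s_1s_2+4\eps\ge(4B\eps ps)^2+4\eps.
\]
This proves (\ref{ind}). Taking $m=n$, we obtain
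\begin{equation}\label{Gp}
\|G_n\|_p\le2B\eps p,\qquad2\le p\le p_0.
\end{equation}

\medskip
\noindent\emph{Step 3. Small values of $\overline L_n$.}
We show that
\begin{equation}\label{Hp}
\|H_n\|_p\le C\eps p\qquad\text{for all }p\ge2.
\end{equation}
Let $r=\lceil64p\rceil$. If $n<r$, then $H_n\le2\eps r$ by (\ref{qm}). Otherwise cut $\{1,\dots,n\}$ into $r$ intervals with lengths $l_i\le2n/r\le n/(32p)$. By (\ref{qm}), $\overline L_n\ge(1-\eps)^r\,\overline L_{l_1}*\dots*\overline L_{l_r}$. Jensen's inequality for the average over permutations gives
\[
H_n\le2\eps r+\sum_{i=1}^rU_nH_{l_i}.
\]
By (\ref{lip}), $H_l$ satisfies the hypothesis of Lemma \ref{lehyp} with $\tau=\|H_l\|_2+5\eps$. Therefore, in both cases,
\begin{equation}\label{Hrec}
\|H_n\|_p\le Cp\Big(\eps+\max_{l<n}\|H_l\|_2\Big).
\end{equation}
On $\{\overline L_n\ge1/2\}$ we have $H_n\le2|G_n|$. The complement has $\mu^n$-measure at most $4C_1^2\eps^2$, by (\ref{G2}). H\"older's inequality and (\ref{Hrec}) with $p=4$ give
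\[
\|H_n\|_2\le2C_1\eps+C\sqrt\eps\,\Big(\eps+\max_{l<n}\|H_l\|_2\Big).
\]
Since $H_1=0$, it follows by induction that $\|H_n\|_2\le3C_1\eps$ when $\alpha$ is small. Now (\ref{Hrec}) yields (\ref{Hp}).

\medskip
\noindent\emph{Step 4. Conclusion.}
Let $A$ be symmetric with $\mu^n(A)=e^{-u}$, and put $p=2+u$. By the inequalities of Jensen and H\"older and by (\ref{Hp}),
\[
\ln\frac{P_n(A)}{\mu^n(A)}\ge-\frac1{\mu^n(A)}\int_AH_n\,d\mu^n\ge-e^{u/p}\|H_n\|_p\ge-C\eps p.
\]
If $p\le p_0$, then (\ref{Gp}) gives $P_n(A)/\mu^n(A)\le1+e^{u/p}\|G_n\|_p\le1+C\eps p$. If $p>p_0$, we use $\|G_n\|_{p_0}\le1$ instead and get
\[
\ln\frac{P_n(A)}{\mu^n(A)}\le\ln\big(1+e^{u/p_0}\big)\le\frac{2p}{p_0}\le C\eps p.
\]
This proves (\ref{main}). \hfill\qed

\subsection{Proofs of Theorem \ref{thC} and Corollary \ref{coBE}}

The block sums $S_j^\circ$ form a stationary sequence whose first coefficient is at most $\psi(q+1)$, and $W_n^{m,q}$ is a symmetric function of them. So [i] is a special case of (\ref{main}).

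For i.i.d.\ summands, Theorem 2.1 of \cite{JSW03} gives
\[
\bigg|\ln\frac{\PP(W_k^*\ge x)}{1-\Phi(x)}\bigg|\le C(1+x)^{2+\rho}\gamma_n\qquad\text{if }x\ge0,\ (1+x)^\rho\gamma_n\le\alpha.
\]
The convention for $0/0$ does not matter here. Indeed, by H\"older's inequality all $k$ summands vanish with probability at most $\exp\{-\gamma_n^{-2/\rho}\}$, and in this range that is absorbed by the error term. In particular $|\ln\PP(W_k^*\ge x)|\le C(1+x)^2$, and (\ref{cramer}) follows from [i]. Lower tails are obtained by changing signs.

Similarly, Corollary \ref{coBE} follows from (\ref{tv}) and the bound $\sup_x|\PP(W_k^*\le x)-\Phi(x)|\le C\gamma_n$ for independent summands \cite{BBG96}.

It remains to estimate $\gamma_n$ when $\sigma^2>0$. We have $\EE S_m^2/m\to\sigma^2$. No $\EE S_m^2$ vanishes, since otherwise $S_{lm}=0$ for all $l$. Hence $\EE S_m^2\ge m/C_X$.

Let $q_0$ be the least integer with $\psi(q_0)\le\alpha$. Put $p=2+\rho$ and $T_m=\sum_{i=1}^mX_{q_0i}$. By Theorem \ref{thB}, $\EE T_m^2\le C_Xm$. Apply the inequality
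\[
|a+b|^p\le|a|^p+|b|^p+C\big(|a|^{p-1}|b|+|a||b|^{p-1}\big)
\]
to the two halves of $T_m$. Since $p-1\le2$ and $\psi(q_0)\le1$, we get
\[
\EE|T_m|^p\le\EE|T_{m_1}|^p+\EE|T_{m_2}|^p+C_Xm^{p/2}.
\]
As $m_1^{p/2}+m_2^{p/2}\le(2/3)^{\rho/2}m^{p/2}$, induction gives $\EE|T_m|^p\le C_Xm^{p/2}$. Splitting $S_m$ into residue classes modulo $q_0$ gives the same bound for $S_m$. Thus $\gamma_n\le C_Xk^{-\rho/2}$. \hfill\qed

\subsection{Proofs of Theorem \ref{thD} and Corollary \ref{coMDP}}

By Theorem \ref{thB}, $\EE S_n^2/n\to\sigma^2>0$. Peligrad \cite{P85} proved the central limit theorem for every centered, square integrable, stationary $\phi$-mixing sequence with $\liminf\EE S_n^2/n>0$. Since $\phi(n)\le\psi(n)$, it follows that $S_n/(\sigma\sqrt n)$ is asymptotically standard normal. The second moments converge as well, so the family $(S_n^2/n)$ is uniformly integrable.

For any sequence $\ell\to\infty$, put
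\[
\zeta_j=\frac{S_j^\circ}{\sigma\sqrt{\ell m}},\qquad\overline\zeta_j=\zeta_j\mathbf 1_{\{|\zeta_j|\le1\}}.
\]
Uniform integrability gives
\begin{equation}\label{lind}
\ell\,\PP(|\zeta_1|>1)\to0,\qquad\ell\,\EE\overline\zeta_1\to0,\qquad\ell\,\EE\overline\zeta_1^{\,2}\to1.
\end{equation}
The blocks of even index have first coefficient at most $\psi(m)\to0$, and so do the blocks of odd index. By (\ref{tv}), the weak law of large numbers for i.i.d.\ arrays applies to each of the two families. Therefore
\begin{equation}\label{joint}
\Big(\sum_{j=1}^\ell\zeta_j,\ \sum_{j=1}^\ell\zeta_j^2\Big)\longrightarrow(\mathcal N(0,1),\,1)\qquad\text{in distribution.}
\end{equation}
Next separate the two parities by the Cauchy--Schwarz inequality, and use for each of them the bound $2$ on the $\mathbb L^2$ norm of the symmetrized density. For large $n$, bounded $f$ and all $l$, this gives
\begin{equation}\label{mgf}
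\EE\exp\Big\{\sum_{j=1}^lf(\zeta_j)\Big\}\le2\big(\EE e^{4f(\zeta_1)}\big)^{l/4}.
\end{equation}
By (\ref{lind}) and (\ref{mgf}), every exponential moment of $\sum_{j\le\ell}\overline\zeta_j$ stays bounded. Together with (\ref{joint}), this yields
\begin{equation}\label{mgf2}
\EE\exp\Big\{t\sum_{j=1}^\ell\overline\zeta_j\Big\}\to e^{t^2/2}\qquad\text{for every }t.
\end{equation}

Taking $\ell=k$ in (\ref{joint}) settles the case of bounded $x$. It remains to show that $x^{-2}\ln\PP(W_n^\circ\ge x)\to-1/2$ when $x\to\infty$ and $x^2=o(k)$.

Fix $\delta\in(0,1)$ and $K>1$. Put $r=\lfloor x^2/K\rfloor$ and $\ell=\lfloor k/r\rfloor-1$, so that $\ell\to\infty$. Divide the $k$ blocks into $r$ consecutive groups, each made of a \emph{core} of $\ell$ blocks followed by one or two \emph{spare} blocks. Distinct cores are at distance at least $m$.

\medskip
\noindent\emph{Upper bound.}
We truncate as in \cite{S97}. Let $N$ be the number of $j\le k$ with $|\zeta_j|>1$, and let $V^2=\sum_{j\le k}\zeta_j^2$. Since $\sum\zeta_j\le\sum\overline\zeta_j+\sqrt N\,V$, the event $\{W_n^\circ\ge x\}$ is contained in
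\[
\{N>\delta^2x^2\}\cup\{V^2<(1-\delta)^2r\}\cup\Big\{\sum_{j\le k}\overline\zeta_j\ge(1-\delta)^2x\sqrt r\Big\}.
\]
Fix $t>0$. By (\ref{lind}) and (\ref{mgf}), $\EE e^{tN}\le2e^{o(r)}$. Separating the cores costs a factor at most $2$ for each of them, so (\ref{joint}) gives $\EE e^{-tV^2}\le(3e^{-t})^r$ for large $n$. Since $t$ is arbitrary, the logarithms of the probabilities of the first two events, divided by $x^2$, tend to $-\infty$.

In the same way, (\ref{mgf2}) gives
\[
\EE\exp\Big\{\sqrt K\sum_{j\le k}\overline\zeta_j\Big\}\le\big(3e^{2\sqrt K+K/2}\big)^r.
\]
By Markov's inequality,
\[
\limsup_{n\to\infty}x^{-2}\ln\PP(W_n^\circ\ge x)\le-(1-\delta)^2+\frac12+\frac{2\sqrt K+\ln3}K.
\]
Letting $K\to\infty$ and $\delta\to0$ gives the bound $-1/2$.

\medskip
\noindent\emph{Lower bound.}
Put $y=(1+\delta)\sqrt K+2\delta$ and $\pi=1-\Phi(y)$. Let $A_i$ be the event that $\sum\zeta_j\ge y$ and $\sum\zeta_j^2\le1+\delta$, the sums being over the $i$th core. Let $B_i$ be the event that $|\zeta_j|\le\delta$ for the spare blocks of the $i$th group. Then $\PP(A_i)\to\pi$ and $\PP(B_i^c)\to0$, uniformly in $i$. On $\bigcap_{i\le r}(A_i\cap B_i)$ we have, for large $n$,
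\[
W_n^\circ\ge\frac{(1+\delta)\sqrt{Kr}}{\sqrt{1+\delta+2\delta^2}}\ge x.
\]
We estimate the probability of this intersection by induction, as in the Lov\'asz local lemma. Let $E_0=\Omega$ and $E_i=A_1\cap B_1\cap\dots\cap B_{i-1}\cap A_i$. The events $E_{i-1}$ and $B_i$ are separated by a core. The events $E_i$ and $A_{i+1}$ are separated by a spare block. Hence, uniformly in $i\ge1$,
\[
\PP(E_{i+1})\ge\PP(E_i\cap A_{i+1})-\PP(E_{i-1}\cap B_i^c)\ge\frac\pi2\PP(E_i)-o(1)\PP(E_{i-1}).
\]
It follows that, for large $n$, $\PP(E_i)\ge(\pi/4)\PP(E_{i-1})$ for all $i\le r$, and then that $\PP(E_r\cap B_r)\ge\frac12(\pi/4)^r$. Consequently,
\[
\liminf_{n\to\infty}x^{-2}\ln\PP(W_n^\circ\ge x)\ge K^{-1}\ln(\pi/4).
\]
The right side tends to $-(1+\delta)^2/2$ as $K\to\infty$. Letting $\delta\to0$ proves the assertion for the upper tail. The lower tail follows by changing signs.

Finally, under the conditions of Corollary \ref{coMDP}, Theorem \ref{thD} gives $a_n^2\ln\PP(\pm a_nW_n^\circ\ge t)\to-t^2/2$ for every $t>0$. This yields the upper bound for closed sets. Subtracting the two tail probabilities at the ends of a small interval yields the lower bound for open sets. \hfill\qed

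\begin{thebibliography}{99}

\bibitem{BBG96} V. Bentkus, M. Bloznelis, F. G\"otze, A Berry--Ess\'een bound for Student's statistic in the non-i.i.d.\ case, J. Theoret. Probab. 9 (1996) 765--796.

\bibitem{B83} R.C. Bradley, On the $\psi$-mixing condition for stationary random sequences, Trans. Amer. Math. Soc. 276 (1983) 55--66.

\bibitem{CSWX16} X. Chen, Q.-M. Shao, W.B. Wu, L. Xu, Self-normalized Cram\'er-type moderate deviations under dependence, Ann. Statist. 44 (2016) 1593--1617.

\bibitem{DH91} F.M. Dekking, B. Host, Limit distributions for minimal displacement of branching random walks, Probab. Theory Related Fields 90 (1991) 403--426.

\bibitem{F20} X. Fan, Cram\'er type moderate deviations for self-normalized $\psi$-mixing sequences, J. Math. Anal. Appl. 486 (2020); arXiv:1810.01099.

\bibitem{FGLS20} X. Fan, I. Grama, Q. Liu, Q.-M. Shao, Self-normalized Cram\'er type moderate deviations for stationary sequences and applications, Stochastic Process. Appl. 130 (2020) 5124--5148; arXiv:2003.12939.

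\bibitem{GSS22} L. Gao, Q.-M. Shao, J. Shi, Refined Cram\'er-type moderate deviation theorems for general self-normalized sums with applications to dependent random variables and winsorized mean, Ann. Statist. 50 (2022) 673--697.

\bibitem{HN24} Y. Han, J. Niles-Weed, Approximate independence of permutation mixtures, arXiv:2408.09341.

\bibitem{JSW03} B.-Y. Jing, Q.-M. Shao, Q. Wang, Self-normalized Cram\'er-type large deviations for independent random variables, Ann. Probab. 31 (2003) 2167--2215.

\bibitem{J26} M. Jirak, Optimal self-normalized Cram\'er-type moderate deviation principles, improved optimal transport and weak dependence, arXiv:2612.11846.

\bibitem{KLLM24} P. Keevash, N. Lifshitz, E. Long, D. Minzer, Hypercontractivity for global functions and sharp thresholds, J. Amer. Math. Soc. 37 (2024) 245--279.

\bibitem{KLM23} N. Keller, N. Lifshitz, O. Marcus, Sharp hypercontractivity for global functions, arXiv:2307.01356.

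\bibitem{KO76} H. Kesten, G.L. O'Brien, Examples of mixing sequences, Duke Math. J. 43 (1976) 405--415.

\bibitem{LSSX26} S.-H. Liu, Q.-M. Shao, H. Shi, J.-Y. Xu, Sharp moderate deviations and uniform Berry--Esseen bounds for Hotelling's $T^2$-statistic via Stein's method, arXiv:2611.08074.

\bibitem{LS13} W. Liu, Q.-M. Shao, A Cram\'er moderate deviation theorem for Hotelling's $T^2$-statistic with applications to global tests, Ann. Statist. 41 (2013) 296--322.

\bibitem{P85} M. Peligrad, An invariance principle for $\phi$-mixing sequences, Ann. Probab. 13 (1985) 1304--1313.

\bibitem{S97} Q.-M. Shao, Self-normalized large deviations, Ann. Probab. 25 (1997) 285--328.

\bibitem{SW13} Q.-M. Shao, Q. Wang, Self-normalized limit theorems: a survey, Probab. Surv. 10 (2013) 69--93.

\bibitem{SZ16} Q.-M. Shao, W.-X. Zhou, Cram\'er type moderate deviation theorems for self-normalized processes, Bernoulli 22 (2016) 2029--2079.

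\bibitem{SZ17} Q.-M. Shao, W.-X. Zhou, Self-normalization: taming a wild population in a heavy-tailed world, Appl. Math. J. Chinese Univ. 32 (2017) 253--269.

\end{thebibliography}

\end{document}
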